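\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Enc}{\mathcal E}
\newcommand{\Dec}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{\tau_{\rm rel}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[The KLS bound in time periodic parabolic problems]{Failure of the Kannan--Lov\'asz--Simonovits bound in time periodic parabolic problems with convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
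We compare the relaxation time of a time periodic Kolmogorov equation in $\R^d$ with the largest variance $\sigma^2$ of a linear function under its periodic measures. For time independent convex potentials the two are comparable, uniformly in $d$, by the recent solution of the Kannan--Lov\'asz--Simonovits conjecture. We construct smooth time periodic convex potentials for which the relaxation time, the Poincar\'e constant and even the variance of $|x|$ exceed $c\,\sigma^2\log d/\log\log d$. This is optimal up to the factor $\log\log d$: the upper bound $C\sigma^2\log d$ holds for every periodic dissipative drift.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the operators
\begin{equation}\label{A}
(\A(t)\varphi)(x)=\Delta\varphi(x)+\langle b(t,x),\nabla\varphi(x)\rangle,\qquad (t,x)\in\R^{1+d},
\end{equation}
whose drift is $T$-periodic in time, possibly unbounded, and dissipative: for some $r_0\le0$,
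\begin{equation}\label{diss}
\langle b(t,x)-b(t,y),x-y\rangle\le r_0|x-y|^2,\qquad t\in\R,\ x,y\in\R^d.
\end{equation}
The model case is $b=-\nabla_x\Phi$ with $\Phi(t,\cdot)$ convex. Let $P(t,s)$ be the evolution operator of the equation $D_tu=\A(t)u$. Let $\{\mu_t\}$ be its $T$-periodic evolution system of measures, so that
\begin{equation}\label{esm}
\int_{\R^d}P(t,s)\varphi\,d\mu_t=\int_{\R^d}\varphi\,d\mu_s=:m_s\varphi,\qquad t\ge s .
\end{equation}

Lorenzi, Lunardi and Zamboni \cite{LLZ} studied the convergence of $P(t,s)\varphi-m_s\varphi$ to zero in $L^p(\R^d,\mu_t)$. For $r_0<0$ they proved exponential decay, together with Poincar\'e and log-Sobolev inequalities whose constants are of order $1/|r_0|$. They also pointed out that gradient estimates give the best Poincar\'e constant only in special cases, and that finding it is difficult. Their convergence results were extended to nonperiodic coefficients in \cite{ALL,LLS}. Quantitative results without uniform dissipativity can be found in \cite{CG,EGZ,Mo}. The constants there are computed from bounds on the drift or from Lyapunov functions, and they need not be comparable with the optimal ones.

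We are interested in the optimal constant. Let $C_P$ be the least number such that
\begin{equation}\label{PI}
\Var_{\mu_t}(\varphi)\le C_P\int_{\R^d}|\nabla\varphi|^2d\mu_t,\qquad t\in\R,\ \varphi\in C^1_b(\R^d).
\end{equation}
Up to a factor $3$, it equals the time $\trel$ after which the norm of $P(t,s)-m_s$ between the $L^2$ spaces is at most $1/e$ (Proposition \ref{P:rel}). Linear test functions give
\[
C_P\ge\sigma^2:=\sup_{t\in\R}\|\Cov(\mu_t)\| .
\]

If $b=-\nabla\Phi$ with $\Phi$ convex and independent of $t$, then $\mu_t\equiv\mu$ is log-concave. In this case Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that
\begin{equation}\label{KLS}
C_P\le C\sigma^2
\end{equation}
with an absolute constant $C$. Klartag \cite{Kl} proved \eqref{KLS} with an additional factor $\log d$. The special case $\Var_\mu(|x|)\le C\sigma^2$, the thin shell inequality, was obtained in \cite{KL}; see also \cite{CK}. The conjecture itself was proved in 2026 in \cite{BK,BKL,SZ}, and a short proof is given in \cite{M2}. Thus, for autonomous convex potentials, second moments determine the relaxation time.

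Our main result is that this is no longer true under periodic forcing. In Theorem \ref{T:lower} we construct, for every large $d$, a smooth time periodic potential $\Phi$, uniformly convex in $x$, such that
\begin{equation}\label{lower}
C_P\ \ge\ \Var_{\mu_0}(|x|)\ \ge\ c\,\frac{\log d}{\log\log d}\,\sigma^2 .
\end{equation}
So both \eqref{KLS} and the thin shell inequality fail, although $\sigma^2$ controls the covariance at all times and every frozen operator $\A(t)$ is symmetric with respect to a log-concave measure. In particular, no argument that remains valid for time dependent convex potentials can prove \eqref{KLS}.

The loss in \eqref{lower} is nearly the largest possible. In Theorem \ref{T:upper} we show that
\begin{equation}\label{upper}
C_P\le C\sigma^2\log(2d)
\end{equation}
for every periodic drift that satisfies \eqref{diss} with $r_0=0$, whether or not it is a gradient. Hence the supremum of $\trel/\sigma^2$ in dimension $d$ is $(\log d)^{1-o(1)}$, both over periodic convex potentials and over periodic dissipative drifts. We do not know whether the factor $\log\log d$ is needed.

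The idea behind \eqref{lower} is the following. A real random variable $w$ can be stored as a displacement along the gradient of a function $F$ of many variables. In a short time $h$ the diffusion adds $2h$ to its variance and destroys a fraction $2h|D^2F|^2/|\nabla F|^2$ of it. The variance can therefore grow up to $|\nabla F|^2/|D^2F|^2$, while the covariance matrix only feels the mean of $\nabla F$. Given many independent variables of variance $v$, we fold each of them onto a thin zigzag curve. We then find $F$ with $|D^2F|\le1$, $|\nabla F|^2\approx v+1$ and mean gradient of length $1$. The folded variables are used once and discarded, and fresh ones are supplied by independent copies of the previous stage. Each stage adds $1/2$ to the variance and multiplies the dimension by a power of the final variance.

The operations just described are $1$-Lipschitz maps. To realize them by convex potentials we use the classical ``leapfrog'' interpolation between a contraction and the identity \cite{Al,BC}. We observe that it follows the gradient flow of a convex function, similar to the Fitzpatrick function \cite{Fi}.

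The proof of \eqref{upper} follows a Lipschitz function along the stochastic flow. Several of its ingredients have log-concave ancestors. Lemma \ref{L:Milman} extends a theorem of E.~Milman \cite{M1}; its proof uses Ledoux's semigroup argument \cite{Le} and a martingale in the spirit of \cite{El}. Lemma \ref{L:surv} is a dynamical counterpart of the improved Lichnerowicz inequality of \cite{Kl}. Means of iterated gradients are central in \cite{SZ}, and square roots of matrices of derivatives are used in \cite{M2}. We use none of the results of these papers, since the measures $\mu_t$ need not be log-concave.

The last section illustrates \eqref{upper} on some classes of drifts.

\subsection*{Notations}
The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the operator norm of a matrix, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for a random variable $\xi$. We often write $\nu(\varphi)$ for $\int\varphi\,d\nu$. The variance of a matrix valued function is the sum of the variances of its entries. $W_2$ is the quadratic Wasserstein distance, and $\varsigma(\nu)=\|\Cov(\nu)\|^{1/2}$. The letter $\Gamma$, with or without indices, denotes a standard Gaussian vector independent of the variables introduced before it.

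\section{Preliminaries}

\subsection{The evolution operator and its relaxation time}

\begin{hyp}\label{H}
\begin{enumerate}[\rm(i)]
\item The drift $b$ is $T$-periodic in $t$, and $b$, $D_ib$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(\R^{1+d};\R^d)$ for some $\alpha\in(0,1)$.
\item Condition \eqref{diss} holds with $r_0=0$.
\item There is a $T$-periodic family $\{\mu_t\}$ of probability measures with finite second moments that satisfies \eqref{esm}.
\end{enumerate}
\end{hyp}

Under (i) and (ii) the equation
\begin{equation}\label{SDE}
dX(r)=b(-r,X(r))\,dr+\sqrt2\,dW(r)
\end{equation}
has global solutions. The operator $P(t,s)$ is given by $P(t,s)\varphi(x)=\E[\varphi(X(-s))\mid X(-t)=x]$; see \cite{KLL} for the analytic theory. Identity \eqref{esm} says that \eqref{SDE} has a solution with law $\mu_{-r}$ at time $r$. By Girsanov's theorem the transition probabilities are equivalent to the Lebesgue measure. Hence the transition over one period has at most one invariant probability measure, and $\{\mu_t\}$ is unique.

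By (ii), the distance between two solutions with the same noise is nonincreasing. Therefore $|\nabla P(t,s)\varphi|\le P(t,s)|\nabla\varphi|$. We set
\[
\trel=\inf\Big\{\tau>0:\ \sup_{s\in\R}\|P(s+\tau,s)-m_s\|_{L^2(\mu_s)\to L^2(\mu_{s+\tau})}\le e^{-1}\Big\}.
\]
The following facts are standard.

\begin{proposition}\label{P:rel}
Under Hypothesis \ref{H} we have $\trel\le C_P\le3\trel$ and
\begin{equation}\label{decay}
\|P(t,s)\varphi-m_s\varphi\|_{L^2(\mu_t)}\le e^{-(t-s)/C_P}\|\varphi\|_{L^2(\mu_s)},\qquad t\ge s .
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi\in C^1_b(\R^d)$, It\^o's formula gives
\[
\Var_{\mu_s}(\varphi)=\Var_{\mu_t}(P(t,s)\varphi)+2\int_s^t\mu_r(|\nabla P(r,s)\varphi|^2)\,dr .
\]
Together with \eqref{PI} and Gronwall's lemma, this yields \eqref{decay}, and so $\trel\le C_P$. By the gradient estimate, the last term is at most $2(t-s)\mu_s(|\nabla\varphi|^2)$. Letting $t-s\downarrow\trel$ we get $(1-e^{-2})C_P\le2\trel$.
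\end{proof}

\subsection{Some classical tools}
The quantity $\varsigma(\nu)$, and the standard deviation under $\nu$ of any $1$-Lipschitz function, are $1$-Lipschitz functions of $\nu$ for the distance $W_2$. Taking images under a $1$-Lipschitz map does not increase $W_2$. By Kirszbraun's theorem, a Lipschitz map from a subset of a Euclidean space into another Euclidean space extends to the whole space with the same constant.

If $f$ is $\Lambda$-Lipschitz, Gaussian concentration (see \cite{BGL}) gives
\begin{equation}\label{conc}
\|f(\Gamma)-\E f(\Gamma)\|_p\le C\Lambda\sqrt p,\qquad p\ge2 .
\end{equation}
For independent centered variables $\xi_i$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{MZ}
\Big\|\sum_i\xi_i\Big\|_p\le C_p\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2},\qquad p\ge2 .
\end{equation}

\section{Slow relaxation with convex potentials}

This section contains the proof of the main result.

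\begin{theorem}\label{T:lower}
There are absolute constants $c>0$ and $d_0$ with the following property. For every $d\ge d_0$ and $T>0$ there is a $T$-periodic function $\Phi\in C^\infty(\R^{1+d})$, with $\lambda I\le D^2_x\Phi\le\lambda^{-1}I$ for some $\lambda>0$, such that $b=-\nabla_x\Phi$ satisfies Hypothesis \ref{H}, the measure $\mu_0$ is centered, and
\[
3\trel\ \ge\ C_P\ \ge\ \Var_{\mu_0}(|x|)\ \ge\ c\,\frac{\log d}{\log\log d}\ \sup_{t\in\R}\|\Cov(\mu_t)\| .
\]
\end{theorem}

Throughout the section $K$ is an integer larger than a suitable absolute constant. It is the variance that we want to reach. We call a real random variable $y$ \emph{admissible} if
\[
\E y=0,\qquad \Var y\le K,\qquad \|y\|_p\le K^2\sqrt p\quad\text{for all }p\ge2 .
\]

\subsection{A folded curve}

\begin{lemma}\label{L:zig}
Let $y$ be admissible, with variance $v$. There are a $(1-K^{-3})$-Lipschitz curve $\zeta:\R\to\R^2$ and a function $\phi\in C^\infty(\R^2)$ such that:
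\begin{enumerate}[\rm(i)]
\item $\|\Cov\zeta(y)\|\le2$ and $|\phi(\zeta(y))|+|\nabla\phi(\zeta(y))|\le C(1+|y|)$;
\item $\E\nabla\phi(\zeta(y))=0$ and $v-C/K\le\E|\nabla\phi(\zeta(y))|^2\le v$;
\item $|D^2\phi|\le1$ on $\zeta(\R)$;
\item $|D^2\phi|+|D^3\phi|\le M$ on $\R^2$, where $M$ is a fixed integer power of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $4$-periodic triangle wave with slopes $\pm1$ and values in $[-1,1]$. Mollify it at scale $K^{-2}$, multiply it by $1-K^{-2}$, and call the result $z$. The curve $\zeta(\tau)=(z(\tau),\tau/K)$ satisfies
\[
|\zeta'|^2\le(1-K^{-2})^2+K^{-2}\le(1-K^{-3})^2,\qquad \Tr\Cov\zeta(y)\le1+vK^{-2}\le2 .
\]
Let $g$ be the primitive of $(z')^2$ with $\E g(y)=0$. The integral of $1-(z')^2\ge0$ over a period is at most $CK^{-2}$, and $\E y=0$. Hence $g(\tau)=g_1\tau+g_2(\tau)$, where $|g_1-1|\le CK^{-2}$ and $g_2$ is periodic with $|g_2|\le CK^{-2}$. It follows that $\|g(y)-y\|_2\le CK^{-3/2}$, and so $\E g(y)^2\ge v-C/K$. Also $\E g(y)^2\le v$, because $g$ is $1$-Lipschitz.

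Fix $\chi\in C_c^\infty(\R)$ with $\chi(a)=a$ on $[-2,2]$. Define $\phi(a,a')=\psi(a,Ka')$, where
\[
\psi(a,\tau)=g_1\tau a+g_2(\tau)\chi(a)-\int_0^\tau z\,(z')^2+\tfrac12z'(\tau)\big(\chi(a)-z(\tau)\big)^2 .
\]
This formula gives (iv). For $|a|<2$ we compute
\[
\psi_a=g(\tau)+z'(\tau)(a-z(\tau)),\qquad \psi_\tau=\tfrac12z''(\tau)(a-z(\tau))^2 .
\]
So at the point $\zeta(\tau)$ we have $\nabla\phi=(g(\tau),0)$ and $D^2\phi=\operatorname{diag}(z'(\tau),0)$. The remaining statements follow.
\end{proof}

\subsection{Increasing the variance}
From now on we fix
\[
h=\tfrac12(MK^3)^{-2}.
\]

\begin{proposition}\label{P:step}
There are an absolute constant $C_0\ge1$ and an integer $m\le K^C$, depending only on $K$, with the following property. Let $w,y_1,\dots,y_m$ be independent and admissible. Assume that the $y_i$ have a common law with variance $v$, and that $\Var w\le v+\frac12$. Then there are $1$-Lipschitz maps $\Enc:\R^{1+m}\to\R^{1+2m}$ and $\Dec:\R^{1+2m}\to\R$ such that $X=\Enc(w,y_1,\dots,y_m)$ satisfies
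\[
\|\Cov X\|\le C_0,\qquad \Var\Dec\big(X+\sqrt{2h}\,\Gamma\big)\ge\Var w+\frac h{8K}.
\]
\end{proposition}

\begin{proof}
The integer $m$ will be a large fixed power of $K$, and $\eps=m^{-1/8}$. We write $\xi=O_*(\delta)$ if $\|\xi\|_p\le K^{c_p}\delta$ for all $p<\infty$, with $c_p$ independent of $K$, of $m$ and of the laws involved. By Markov's inequality,
\begin{equation}\label{bad}
\xi=O_*(1)\quad\Longrightarrow\quad \mathbf 1_{\{|\xi|>1/\eps\}}=O_*(m^{-2}).
\end{equation}

\smallskip\noindent{\em Step 1: the function $F$.}
Take $\zeta$ and $\phi$ from Lemma \ref{L:zig}. In $\R\times(\R^2)^m$ put
\[
Z=(0,Z_1,\dots,Z_m),\quad Z_i=\zeta(y_i),\qquad Z'=Z+\sqrt{2h}\,\Gamma .
\]
Let $\phi_0=e^{h\Delta}\phi$. By (iv), $|\phi_0-\phi|+|\nabla\phi_0-\nabla\phi|\le CMh\le K^{-3}$. We subtract a constant from $\phi$ so that $\E\phi_0(Z_1)=0$. Then $\|\phi_0(Z_1)\|_2\le C\sqrt{1+v}$ by (i). Set
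\[
A^2=1+\E|\nabla\phi_0(Z_1)|^2,\qquad A_1^2=1+\E|\nabla\phi(Z_1')|^2 .
\]
We have $\E[\nabla\phi(Z_1')\mid Z_1]=\nabla\phi_0(Z_1)$. Hence the Gaussian Poincar\'e inequality, (iii) and (iv) give
\[
0\le A_1^2-A^2\le2h\,\E|D^2\phi(Z'_1)|^2\le2h(1+2M\sqrt h)^2 .
\]
Together with (ii), this yields
\begin{equation}\label{AA}
v+\tfrac78\le A^2\le v+2,\qquad A^2\le A_1^2\le A^2+2h(1+K^{-2}).
\end{equation}
For $x=(x_0,x_1,\dots,x_m)\in\R\times(\R^2)^m$ define
\[
F(x)=x_0+\frac1{\sqrt m}\sum_{i=1}^m\phi(x_i),\qquad F_0=e^{h\Delta}F,\qquad \mathbf n=\frac{\nabla F_0}A .
\]
The Hessians of $F$ and $F_0$ are block diagonal, so that
\begin{equation}\label{Hess}
\|D^2F(x)\|,\ \|D^2F_0(x)\|\le M\eps^4,\qquad x\in\R^{1+2m}.
\end{equation}
By \eqref{MZ}, the variables $F_0(Z)$ and $F(Z')$ are $O_*(1)$, and
\begin{equation}\label{LLN}
|\mathbf n(Z)|^2-1,\qquad \langle\mathbf n(Z),\nabla F(Z')\rangle-A,\qquad |\nabla F(Z')|^2-A_1^2
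\end{equation}
are all $O_*(m^{-1/2})$.

\smallskip\noindent{\em Step 2: the map $\Enc$.}
Consider the map $\Enc_0(a,x)=x+(a-F_0(x)/A)\,\mathbf n(x)$ on the set
\[
\Omega_0=\big\{(a,x):\ |a|\le1/\eps,\ |F_0(x)|\le1/\eps,\ \big||\mathbf n(x)|^2-1\big|\le\eps\big\}.
\]
Let $(a,x),(a',x')\in\Omega_0$ and $k=x'-x$. If $|k|\ge\eps^{-2}$, then
\[
|\Enc_0(a',x')-\Enc_0(a,x)|\le|k|+C/\eps\le(1+C\eps)|k| .
\]
If $|k|\le\eps^{-2}$, Taylor's formula and \eqref{Hess} show that $\Enc_0(a',x')-\Enc_0(a,x)$ differs by at most $CM\eps^2|k|$ from
\[
k-\langle\mathbf n(x),k\rangle\,\mathbf n(x)+(a'-a)\,\mathbf n(x).
\]
As a linear function of $(a'-a,k)$, this expression has norm $1$ if $|\mathbf n(x)|=1$, and hence norm at most $1+C\eps$ on $\Omega_0$. Thus $\Enc_0$ is $\beta^{-1}$-Lipschitz on $\Omega_0$, where $\beta^{-1}=1+CM\eps$.

Let $\Enc_1$ be a Kirszbraun extension of $\Enc_0|_{\Omega_0}$ and put
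\[
X=\Enc(w,y_1,\dots,y_m):=\Enc_1(\beta w,Z).
\]
For large $m$ we have $1-K^{-3}\le\beta$, so $\Enc$ is $1$-Lipschitz.

By \eqref{bad} and \eqref{LLN}, the indicator of $\{(\beta w,Z)\notin\Omega_0\}$ is $O_*(m^{-2})$. Clearly $\Enc_0(\beta w,Z)=O_*(\sqrt m)$. The same holds for $X$, since $\Enc_1$ is $2$-Lipschitz and $\Omega_0$ contains a point of norm at most $K^C\sqrt m$. Therefore
\begin{equation}\label{X}
X=Z+s\,\mathbf n(Z)+O_*(m^{-1}),\qquad s:=\beta w-F_0(Z)/A=O_*(1).
\end{equation}

\smallskip\noindent{\em Step 3: the covariance.}
Let $e=(e_0,\dots,e_m)$ be a unit vector. By \eqref{MZ},
\[
\langle e,\mathbf n(Z)\rangle=\frac1A\Big(e_0+\frac1{\sqrt m}\sum_{i=1}^m\langle e_i,\E\nabla\phi_0(Z_1)\rangle\Big)+O_*(m^{-1/2}).
\]
By (ii) we have $|\E\nabla\phi_0(Z_1)|\le K^{-3}$, so the first term has modulus at most $2/A$. Moreover,
\[
\|s\|_2\le\|w\|_2+\|\phi_0(Z_1)\|_2/A\le CA .
\]
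Hence \eqref{X} gives $\|\langle e,X-Z\rangle\|_2\le C$ for large $m$. The $Z_i$ are independent, so $\|\Cov Z\|\le2$. We conclude that $\|\Cov X\|\le C_0$.

\smallskip\noindent{\em Step 4: the map $\Dec$.}
Let $Y=X+\sqrt{2h}\,\Gamma$, so that $Y=Z'+s\,\mathbf n(Z)+O_*(m^{-1})$. Put $\xi=F(Z')-F_0(Z)$. Taylor's formula, \eqref{Hess} and \eqref{LLN} give
\begin{equation}\label{FY}
F(Y)=A\beta w+\xi+O_*(m^{-1/2}),\qquad |\nabla F(Y)|^2=A_1^2+O_*(m^{-1/2}).
\end{equation}
The function $F/A_1$ is $\beta^{-1}$-Lipschitz on the set
\[
\Omega_1=\{x:\ |F(x)|\le1/\eps,\ |\nabla F(x)|\le A_1(1+\eps)\}.
\]
This is clear for pairs of points at distance at least $2/\eps$, and it follows from \eqref{Hess} for the other pairs. Extend this function from $\Omega_1$ with the same Lipschitz constant and with values in $[-1/\eps,1/\eps]$. Let $\Dec$ be $\beta$ times the extension. By \eqref{bad} and \eqref{FY},
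\[
\Dec(Y)=\frac{Aw+\xi}{A_1}+O_*(\eps).
\]

The variable $\xi$ is centered and independent of $w$. Given $Z$, its orthogonal projection on the linear functions of $\Gamma$ is $\sqrt{2h}\,\langle\nabla F_0(Z),\Gamma\rangle$. Hence $\E\xi^2\ge2hA^2$. Writing $q=\Var w\le v+\frac12$ and using \eqref{AA}, we obtain
\begin{align*}
\Var\Dec(Y)-q&\ge\frac{A^2(q+2h)}{A_1^2}-q-K^C\eps\\
&\ge\frac{2h\,\big(A^2-q(1+K^{-2})\big)}{A_1^2}-K^C\eps\ \ge\ \frac h{4K}-K^C\eps .
\end{align*}
This is at least $h/(8K)$ if $m$ is a sufficiently large power of $K$.
\end{proof}

\subsection{Iteration}
A \emph{scheme} with $N$ steps in $\R^n$ is a sequence
\[
X_0=0,\qquad X_{k+1}=S_k\big(X_k+\sqrt{2h}\,\Gamma_k\big),\quad 0\le k<N,
\]
where the maps $S_k:\R^n\to\R^n$ are $1$-Lipschitz and $\|\Cov X_k\|\le C_0$ for all $k\le N$. An \emph{output} of the scheme is a variable $f(X_N+\sqrt{2h}\,\Gamma_N)$ with $f:\R^n\to\R$ a $1$-Lipschitz function. No bound is imposed on its variance.

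\begin{proposition}\label{P:scheme}
There is a scheme in dimension $n\le K^{CK}$ whose last term satisfies $\E X_N=0$ and $\Var|X_N|\ge K/36$.
\end{proposition}

\begin{proof}
A scheme can be delayed by inserting null maps at its beginning. Independent schemes with the same number of steps form a scheme in the product space, because the covariance is then block diagonal.

Suppose that $w$ and $y$ are outputs of schemes with $N'$, $N''$ steps in dimensions $n'$, $n''$, and that their laws satisfy the assumptions of Proposition \ref{P:step}. Run the first scheme and $m$ independent copies of the second one, delayed so that they end together. Add $2m+1$ coordinates, which are kept at zero. In one more step, write $\Enc(w,y_1,\dots,y_m)$ in the new coordinates and set all the others to zero. This step is a $1$-Lipschitz map. We obtain a scheme with $\max\{N',N''\}+1$ steps in dimension $n'+mn''+2m+1$. It has a centered output with variance at least $\Var w+h/(8K)$.

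Let $N_1=8K^2/h$. An output of a scheme with at most $2KN_1$ steps is a Lipschitz function of $(\Gamma_k)_k$ with constant $(2h(2KN_1+1))^{1/2}\le6K^{3/2}$. By \eqref{conc}, it is admissible as soon as it is centered and has variance at most $K$.

We claim that for $0\le j\le2K$ there is a scheme with at most $jN_1$ steps, in dimension at most $(5N_1m)^j$, that has a centered output of variance $j/2$. For $j=0$ take the trivial scheme. Let $y$ be such an output for some $j<2K$. Start from $w=0$ and repeat the operation above, each time with the new output in place of $w$ and with fresh copies of $y$. After at most $N_1$ repetitions the variance is at least $(j+1)/2$. At the first such moment we stop, and multiply the output by a factor in $(0,1]$ to get equality. Each repetition adds one step and at most $4m(5N_1m)^j$ coordinates. This proves the claim.

We now have an admissible output $w$ of variance $K$. Add $l=K^{10}$ coordinates and let them diffuse freely during the last $1/(2h)$ additions of noise, after delaying the scheme if necessary. When $w$ is read, they carry a standard Gaussian vector $\Gamma$ independent of $w$. Let $\tilde w$ be the truncation of $w$ to $[-\sqrt l,\sqrt l]$. In a last step write
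\[
X_N=\frac{\sqrt l+\tilde w}5\cdot\frac{\Gamma}{\max\{|\Gamma|,\sqrt l/2\}}
\]
in these coordinates, and zero in the others. As a function of $(w,\Gamma)$ this has Lipschitz constant at most $\sqrt{17}/5<1$. The law of $X_N$ is invariant under orthogonal maps of $\R^l$, and $|X_N|^2\le l$. Hence $\E X_N=0$ and $\|\Cov X_N\|\le1$. Finally,
\[
\big\|\,5|X_N|-\sqrt l-w\big\|_2\le\frac{\|w\|_4^2}{\sqrt l}+2\sqrt l\;\mathbb P\big(|\Gamma|<\sqrt l/2\big)^{1/2}\le1 ,
\]
so $\Var|X_N|\ge K/36$. The dimension is at most $(5N_1m)^{2K}+l\le K^{CK}$.
\end{proof}

\subsection{From contractions to convex potentials}
A \emph{move} is the flow of the equation $x'=-\nabla_xV(\theta,x)$ over a compact interval of values of $\theta$, where $V$ is smooth, convex in $x$, and has bounded space Hessian. A move consists of $1$-Lipschitz maps. After a change of time we may assume that $V$ vanishes near the ends of the interval, so moves can be concatenated.

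\begin{lemma}\label{L:move}
Write $\R^d=\R^n\times\R^n\times\R^{d-2n}$, and let $S:\R^n\to\R^n$ be $1$-Lipschitz. Let $\alpha$ be a probability measure on $\R^d$ with finite second moment, and let $\alpha'$ be its image under $(x^1,x^2,x^3)\mapsto(S(x^1),0,0)$. For every $\eta>0$ there is a move that takes $\alpha$ to within $W_2$-distance $\eta$ of $\alpha'$, through measures with $\varsigma\le\max\{\varsigma(\alpha),\varsigma(\alpha')\}+\eta$.
\end{lemma}

\begin{proof}
Moves do not amplify errors in $W_2$. So we may assume that $\alpha$ has finite support and that the Lipschitz constant of $S$ is less than $1$. The move with potential $|x^2|^2+|x^3|^2$ is a linear contraction, and it does not increase $\varsigma$. Running it for a long time, we reduce to the case where $\alpha$ is carried by $\Sigma\times\{0\}\times\{0\}$ with $\Sigma$ finite. We omit the third factor from now on.

For $x\in\Sigma$ and $0\le\theta\le\pi/2$ put
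\[
\Psi_\theta(x)=(\cos\theta\;x,\ \sin\theta\;S(x)).
\]
By the triangle and Cauchy--Schwarz inequalities, the image of $\alpha$ under $\Psi_\theta$ has $\varsigma\le\max\{\varsigma(\alpha),\varsigma(\alpha')\}$. With $\Psi'_\theta=\partial_\theta\Psi_\theta$, consider the affine functions
\[
l_x(\theta,z)=-\langle\Psi'_\theta(x),z\rangle+\tfrac12\langle\Psi_\theta'(x),\Psi_\theta(x)\rangle,\qquad z\in\R^{2n}.
\]
A direct computation gives, for $x,y\in\Sigma$,
\begin{equation}\label{leap}
l_y(\theta,\Psi_\theta(y))-l_x(\theta,\Psi_\theta(y))=\tfrac12\sin\theta\cos\theta\,\big(|x-y|^2-|S(x)-S(y)|^2\big).
\end{equation}
The right-hand side is positive if $x\ne y$ and $0<\theta<\pi/2$.

The function $V_j=j^{-1}\log\sum_{x\in\Sigma}e^{jl_x}$ is smooth and convex in $z$, with bounded Hessian. The field $-\nabla_zV_j$ is a convex combination of the vectors $\Psi'_\theta(x)$. By \eqref{leap}, $-\nabla_zV_j(\theta,\Psi_\theta(y))$ converges boundedly to $\Psi_\theta'(y)$ on $(0,\pi/2)$ as $j\to\infty$. By convexity, the trajectory of $-\nabla_zV_j$ that starts at $\Psi_0(y)$ stays within distance
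\[
\int_0^{\pi/2}\big|\nabla_zV_j(\theta,\Psi_\theta(y))+\Psi'_\theta(y)\big|\,d\theta
\]
of $\Psi_\theta(y)$, and this integral tends to $0$.

So a move takes each point $(y,0)$ as close as we wish to $(0,S(y))$, with the required bound on $\varsigma$. To finish, repeat the construction with the two factors exchanged and with the identity in place of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $K$ be the largest integer such that $2K^{CK}\le d$, with $C$ as in Proposition \ref{P:scheme}. Then $K\ge c\log d/\log\log d$. Take the scheme given by that proposition and regard $X_k$ as the vector $(X_k,0,0)\in\R^d$. Apply Lemma \ref{L:move} to $S_k$ and to the law of $X_k+\sqrt{2h}\,\Gamma$ in $\R^d$, with a small $\eta>0$.

Consider the following process, started at $0$. For $k=0,\dots,N-1$ it diffuses freely for a time $h$ and then performs the $k$-th move, without noise. At the end it performs a move with potential $|x|^2$, which multiplies all points by $\eta$. Its laws satisfy $\varsigma\le\sqrt{C_0+1}+N\eta$ throughout. Just before the final move, its law is within $W_2$-distance $N\eta$ of that of $X_N$. Its final position has $L^2$-norm at most $\eta(\|X_N\|_2+N\eta)$.

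Now rescale each move so that it lasts a time $\delta$, and let the potential be zero on the intervals of free diffusion. Add $\delta|x|^2$ at all times, and extend periodically. We obtain a smooth periodic potential, uniformly convex and with bounded Hessian. We call it $\Phi(-r,x)$, where $r$ is the time in \eqref{SDE}. The integral over one period of the Lipschitz constant of its gradient stays bounded as $\delta\to0$, while the noise that acts during the moves tends to zero. By Gronwall's lemma, the $L^2$-distance between the solution of \eqref{SDE} started at $0$ and the process above tends to zero as $\delta\to0$, uniformly over one period.

Because of the final move, the transition over one period contracts $W_2$ by the factor $\eta$. Its fixed point gives a periodic system $\{\mu_t\}$ with finite second moments. The distance of this fixed point from the Dirac mass at $0$ is at most $(1-\eta)^{-1}$ times the $L^2$-norm of the final position of the solution started at $0$. Choosing first $\eta$ and then $\delta$ small, we get
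\[
\sup_t\varsigma(\mu_t)\le\sqrt{C_0+1}+1,\qquad W_2\big(\mu_{t_0},\operatorname{law}(X_N)\big)\le1
\]
for some $t_0$. The barycenter $\bar x$ of $\mu_{t_0}$ satisfies $|\bar x|\le1$. Hence the standard deviation of $|x-\bar x|$ under $\mu_{t_0}$ is at least $\sqrt K/6-2$.

Translating in time and space, we may take $t_0=0$ and $\bar x=0$. A parabolic dilation gives any prescribed period without changing the ratio $\Var_{\mu_0}(|x|)/\sigma^2$. The first two inequalities in the statement follow from Proposition \ref{P:rel} and from \eqref{PI}, by approximation of $|x|$.
\end{proof}

\section{Asymptotic behavior for dissipative drifts}

We now show that Theorem \ref{T:lower} is optimal up to the factor $\log\log d$.

\begin{theorem}\label{T:upper}
Under Hypothesis \ref{H} we have $\sigma^2\le C_P\le C\sigma^2\log(2d)$.
\end{theorem}

The first inequality follows by approximating linear functions. The proof of the second one takes the next three subsections.

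\subsection{Reduction to split evolutions}
A \emph{split evolution} is given by a step $h>0$ and by $C^1$ maps $S_k:\R^d\to\R^d$, $k\in\mathbb Z$, with a common Lipschitz constant less than $1$. Its evolution operator $Q(t,s)$ acts as the heat semigroup between the \emph{jump times} $kh$, and as $u\mapsto u\circ S_k$ at each time $kh\in(s,t]$. We assume that it has an evolution system of measures $\{\nu_t\}$ with bounded second moments, that is, $\nu_t(Q(t,s)\varphi)=\nu_s(\varphi)$.

We can write $Q(t,s)\varphi=\E[\varphi\circ\Theta_{t,s}]$, where $\Theta_{t,s}$ is a composition of the maps $S_k$ and of Gaussian translations. Hence $|\nabla Q(t,s)\varphi|\le Q(t,s)|\nabla\varphi|$. For $\varphi\in C^1$ with bounded gradient, the usual interpolation gives
\begin{equation}\label{var}
Q(t,s)(\varphi^2)-(Q(t,s)\varphi)^2=2\int_s^tQ(t,r)|\nabla Q(r,s)\varphi|^2\,dr .
\end{equation}
Therefore, writing $Q=Q(t,s)$,
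\begin{equation}\label{loc}
2(t-s)|\nabla Q\varphi|^2\le Q(\varphi^2)-(Q\varphi)^2\le2(t-s)\,Q|\nabla\varphi|^2 .
\end{equation}

\begin{lemma}\label{L:red}
Under Hypothesis \ref{H}, there are split evolutions for which $\sup_tW_2(\nu_t,\mu_t)$ is arbitrarily small.
\end{lemma}

\begin{proof}
For the drift $b-\kappa x$ with $\kappa>0$, the transition over one period is a strict contraction for $W_2$. So this drift has a periodic system $\{\mu^\kappa_t\}$, which attracts all laws with finite second moment. Let $X$, $X^\kappa$ solve the two equations with the same noise and the same initial value. Then
\begin{equation}\label{Tik}
\frac d{dr}|X^\kappa-X|^2\le-2\kappa\langle X^\kappa,X^\kappa-X\rangle\le\kappa\big(|X|^2-|X^\kappa|^2\big).
\end{equation}
Starting from $\mu_0$ and averaging over a long time, we get
\begin{equation}\label{mom}
\int_0^T\mu_t^\kappa(|x|^2)\,dt\le\int_0^T\mu_t(|x|^2)\,dt .
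\end{equation}
Since $\langle b(t,x),x\rangle\le|b(t,0)||x|$, it follows that the second moments of $\mu_t^\kappa$ are bounded uniformly in $t$ and $\kappa$.

The first inequality in \eqref{Tik} gives $|X^\kappa-X|\le\kappa\int|X^\kappa|\,dr$. Thus, over one period, $\mu^\kappa_t$ evolves according to \eqref{SDE} up to an error $O(\kappa)$ in $W_2$. By tightness and uniqueness, $\mu_t^\kappa\to\mu_t$ weakly for each $t$ as $\kappa\to0$. By \eqref{mom} and Fatou's lemma, the second moments converge at some time $t$ along a sequence $\kappa\to0$. So we have convergence in $W_2$ at that time, and then uniformly in $t$.

Now fix $\kappa$. Let $h=T/N$, and let $S_k$ be the flow of $x'=b(-r,x)-\kappa x$ over the interval $[-kh-h,-kh]$. This gives the splitting scheme for the equation of $X^\kappa$. As $N\to\infty$ it converges pathwise, uniformly on bounded time intervals, because $b$ is locally Lipschitz in $x$. The scheme is $1$-Lipschitz in the initial point and Lipschitz in the normalized Gaussian increments, uniformly in $N$. By \eqref{conc} it also converges in $L^2$. All the transitions over one period contract $W_2$ by the factor $e^{-\kappa T}$. Hence the periodic measures of the scheme converge to $\mu_t^\kappa$ in $W_2$, uniformly in $t$.
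\end{proof}

Inequality \eqref{PI} is stable under weak convergence. So it is enough to prove $L^2\le C\sigma^2\log(2d)$ for a split evolution, where $L^2$ is the supremum of the Poincar\'e constants of the measures $\nu_t$, and $\sigma$ now stands for $\sup_t\varsigma(\nu_t)$.

\subsection{A random evolution}
Fix an initial time, which we call $0$ after a shift. Let $\theta\in[0,\frac12]$, and let $B$ be a Brownian motion in $\R^d$ with filtration $(\mathcal F_t)$. Given $f\in C^1$ with bounded gradient, we define random functions $u_t$ as follows. We set $u_0=f$, and $u_t=u_{t-}\circ S_k$ at the $k$-th jump time. If $(r,t]$ contains no jump time, we set
\begin{equation}\label{u}
u_t(x)=\big(e^{\theta(t-r)\Delta}u_r\big)\big(x+\sqrt{2(1-\theta)}\,(B_t-B_r)\big).
\end{equation}
Then $\E[u_t\mid\mathcal F_r]=Q(t,r)u_r$. The Lipschitz constant of $u_t$ is nonincreasing and tends to $0$ as $t\to\infty$.

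\begin{lemma}\label{L:Milman}
Let $D^2\le d\sigma^2$ be the supremum of $\Var_{\nu_t}(f)$ over $t\in\R$ and over the $1$-Lipschitz functions $f\in C^1$. Then $L\le96D$.
\end{lemma}

\begin{proof}
Let $f\in C^1_b$ take values in $[0,1]$. By \eqref{loc}, $|\nabla Q(t+r,t)f|\le(2r)^{-1/2}$. Moreover $\nu_{t+r}(|\nabla Q(t+r,t)f|)\le\nu_t(|\nabla f|)$. Using \eqref{var} on an interval of length $4D^2$, we get
\begin{equation}\label{Buser}
\Var_{\nu_t}(f)\le\tfrac18+6D\,\nu_t(|\nabla f|),\qquad t\in\R .
\end{equation}

Assume that $\nu_0(f)\le\frac12$ and take $\theta=0$. Then $u_t$ is the composition of $f$ with a random $1$-Lipschitz map. For Lipschitz $\chi$, the process $\nu_t(\chi(u_t))$ is a bounded continuous martingale. The process
\[
\Lambda_t=\nu_t\big(u_t(1-u_t)+6D|\nabla u_t|\big)
\]
is a nonnegative right continuous supermartingale. Since $\Var_{\nu_t}(u_t)\to0$, the limit of $\nu_t(u_t)$ has the law of $f$ under $\nu_0$. So $\nu_t(u_t)$ hits $\frac12$ with probability at least $\nu_0(f>\frac12)$. At the hitting time, $\Var_{\nu_t}(u_t)=\frac14-\nu_t(u_t(1-u_t))$, and \eqref{Buser} gives $\Lambda_t\ge\frac18$. By optional stopping,
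\begin{equation}\label{small}
\nu_0(f>\tfrac12)\le8\,\nu_0(f(1-f))+48D\,\nu_0(|\nabla f|).
\end{equation}

Let $g\in C^1_b$ have median $0$ under $\nu_0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Apply \eqref{small} to $f=\chi((\pm g-a)/\delta)$, integrate over $a>0$, add the two inequalities and let $\delta\to0$. The result is $\nu_0(|g|)\le48D\,\nu_0(|\nabla g|)$. Replacing $g$ by $g|g|$ and using the Cauchy--Schwarz inequality, we obtain $\nu_0(g^2)\le(96D)^2\nu_0(|\nabla g|^2)$. The initial time was arbitrary.
\end{proof}

In the rest of the proof, $0<\theta\le\frac12$ and $f$ is $1$-Lipschitz. Put
\begin{gather*}
V(t)=\E\Var_{\nu_t}(u_t),\qquad I(t)=\E\,\nu_t(|\nabla u_t|^2),\\
H(t)=\E\,\nu_t(|D^2u_t|^2),\qquad \ell(t)=\E|\nu_t(\nabla u_t)|^2 .
\end{gather*}
Between jump times $u_t$ is smooth, its derivatives of positive order are bounded, and
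\begin{equation}\label{SPDE}
du_t=\Delta u_t\,dt+\sqrt{2(1-\theta)}\,\langle\nabla u_t,dB_t\rangle,\qquad \frac d{dt}\nu_t(\varphi)=-\nu_t(\Delta\varphi).
\end{equation}
It\^o's formula gives
\begin{equation}\label{ODE}
V'=-2\theta I-2(1-\theta)\ell,\qquad I'=-2\theta H .
\end{equation}
At a jump time, $\nu_{t-}$ is the image of $\nu_t$ under $S_k$. So $V$ is continuous there and $I$ does not increase. In particular $I\le1$.

\begin{lemma}\label{L:surv}
For every $t>0$ we have $V(t)\ge V(0)-2\theta t-4\sigma\sqrt t$.
\end{lemma}

\begin{proof}
By \eqref{ODE} it suffices to prove that $\int_0^t\ell\le2\sigma\sqrt t$. Fix $\gamma>0$. Let $\tilde u$ start from $f$ and evolve like $u$, but with the additional term $-\gamma\langle\nu_r(\nabla\tilde u_r),x\rangle\,dr$ in \eqref{SPDE}. Between two jump times, $\tilde u$ is a solution of \eqref{SPDE} plus an affine function whose slope solves a linear ordinary differential equation. So it is well defined.

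Let $z=u-\tilde u$. We denote the quantities associated with $\tilde u$ and $z$ by $\tilde I,\tilde\ell$ and $V_z,\ell_z$. The computation that gave \eqref{ODE} now gives
\[
\tilde I'\le-2\gamma\tilde\ell,\qquad V_z'\le-\ell_z+2\gamma\sigma\big(\tilde\ell\,V_z\big)^{1/2},
\]
where we used $\Var_{\nu_r}\langle a,x\rangle\le\sigma^2|a|^2$. The first inequality yields $\int_0^t\tilde\ell\le1/(2\gamma)$. Since $V_z(0)=0$, the second one yields $V_z(r)^{1/2}\le\gamma\sigma\int_0^r\tilde\ell^{1/2}$, and then
\[
\int_0^t\ell_z\le\Big(\gamma\sigma\int_0^t\tilde\ell^{1/2}\Big)^2\le\frac{\gamma\sigma^2t}2 .
\]
As $\ell\le2\tilde\ell+2\ell_z$, we get $\int_0^t\ell\le\gamma^{-1}+\gamma\sigma^2t$. Choose $\gamma=1/(\sigma\sqrt t)$.
\end{proof}

The dimension enters only through the matrix field
\[
G_t(x)=\E[\nabla u_t(x)\otimes\nabla u_t(x)],
\]
which is nonnegative and has trace at most $1$.

\begin{lemma}\label{L:ent}
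For all $R,\delta>0$,
\[
\frac1R\int_0^R\Var_{\nu_t}(G_t^{1/2})\,dt\le2d\delta+\frac{L^2}{2R}\log(1+1/\delta).
\]
\end{lemma}

\begin{proof}
Let $\psi(g)=\int_0^g\log(1+a/\delta)\,da$ and $\Xi(t)=\nu_t(\Tr\psi(G_t))$. Then $0\le\Xi\le\log(1+1/\delta)$. At a jump time $G$ is replaced by $DS_k^*\,(G\circ S_k)\,DS_k$, whose ordered eigenvalues do not exceed those of $G\circ S_k$. So $\Xi$ does not increase there.

Between jump times, \eqref{SPDE} gives $\partial_tG=\Delta G-2\theta\,\E[(D^2u)^2]$. Since $\psi'\ge0$, we obtain
\[
\Xi'\le-\nu_t\Big(\sum_{i,j,k}\frac{\log g_i-\log g_j}{g_i-g_j}\,(D_kG)_{ij}^2\Big).
\]
Here the $g_i$ are the eigenvalues of $G+\delta I$, the entries are taken in a basis of eigenvectors, and the quotient means $1/g_i$ if $g_i=g_j$. By an elementary inequality for the logarithmic mean, the quotient is at least $4(\sqrt{g_i}+\sqrt{g_j})^{-2}$.

The matrix $U=(G+\delta I)^{1/2}$ satisfies $(D_kU)_{ij}=(D_kG)_{ij}/(\sqrt{g_i}+\sqrt{g_j})$. Therefore
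\[
\Xi'\le-4\,\nu_t(|\nabla U|^2)\le-4L^{-2}\Var_{\nu_t}(U).
\]
Since $|U-G^{1/2}|^2\le d\delta$, we have $\Var(G^{1/2})\le2d\delta+2\Var(U)$. It remains to integrate over $(0,R)$.
\end{proof}

The next lemma shows that a nearly constant field $G_t$ forces some linear function to have large variance.

\begin{lemma}\label{L:lin}
If $t>0$ is not a jump time and $\tau>0$, then
\[
I(t)\le\frac{I(t)-I(t+\tau)}\theta+\frac{3\sigma^2}{2\tau}+24\,\tau H(t)+3\Var_{\nu_t}(G_t^{1/2}).
\]
\end{lemma}

\begin{proof}
For $r\in[t,t+\tau]$ let $\bar u_r=Q(r,t)u_t=\E[u_r\mid\mathcal F_t]$ and $\bar I(r)=\E\,\nu_r(|\nabla\bar u_r|^2)$. Between jump times, Jensen's inequality gives
\[
-\bar I'=2\,\E\,\nu_r(|D^2\bar u_r|^2)\le2H=-I'/\theta .
\]
At a jump time the loss of $I$ is the mean of a nonnegative quadratic form of $\nabla u$, with matrix $\mathrm{Id}-DS_kDS_k^*$. By Jensen's inequality again, the loss of $\bar I$ is not larger. Since $\bar I(t)=I(t)$,
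\begin{equation}\label{Ibar}
\bar I(r)\ge I(t)-\theta^{-1}\big(I(t)-I(t+\tau)\big).
\end{equation}

Let $X$ have law $\nu_r$, with $X$, $\Theta_{r,t}$ and $B$ independent. Then $Y=\Theta_{r,t}(X)$ has law $\nu_t$. Put
\[
J=D\Theta_{r,t}(X),\quad \bar J_r=\E[J\mid X],\quad \xi=\nabla u_t(Y),\quad \bar\xi=\E[\xi\mid X,B].
\]
We have $\|J\|\le1$, and \eqref{loc} gives $\|\xi-\bar\xi\|_2^2\le2\tau H(t)$. Moreover,
\[
\nabla\bar u_r(X)=\E[J^*\xi\mid X,B]=\bar J_r^*\xi-\bar J_r^*(\xi-\bar\xi)+\E[J^*(\xi-\bar\xi)\mid X,B].
\]
Averaging first over $B$, we see that $\|\bar J_r^*\xi\|_2=\|\bar J_r^*G_t^{1/2}(Y)\|_2$. With the constant matrix $\bar U=\nu_t(G_t^{1/2})$ we therefore have
\begin{equation}\label{three}
\bar I(r)^{1/2}\le\|\bar J_r^*\bar U\|_2+\Var_{\nu_t}(G_t^{1/2})^{1/2}+2\,(2\tau H(t))^{1/2}.
\end{equation}

The columns of $\bar J_r^*\bar U$ are the vectors $\nabla Q(r,t)\varphi_i(X)$, where $\varphi_i(x)=\langle\bar Ue_i,x\rangle$. Since $|\bar U|\le1$, formula \eqref{var} gives
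\[
2\int_t^{t+\tau}\|\bar J_r^*\bar U\|_2^2\,dr\le\sum_{i=1}^d\Var_{\nu_t}(\varphi_i)\le\sigma^2 .
\]
Choose $r$ with $\|\bar J_r^*\bar U\|_2^2\le\sigma^2/(2\tau)$, square \eqref{three}, and use \eqref{Ibar}.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Theorem \ref{T:upper}]
Let $c_1=10^{-5}$. By Lemma \ref{L:Milman}, $L$ is finite, and we can choose the initial time and a $1$-Lipschitz $f\in C^1$ with $V(0)\ge2c_1L^2$. Put
\[
R=\Big(\frac{c_1L^2}{8\sigma}\Big)^2,\qquad \theta=\frac{c_1L^2}{4R}=\frac{16\sigma^2}{c_1L^2}.
\]
If $\theta>\frac12$, then $L^2\le C\sigma^2$ and we are done. Otherwise Lemma \ref{L:surv} gives $V\ge c_1L^2$ on $[0,R]$. By the Poincar\'e inequality, $I\ge c_1$ on $[0,R]$.

By \eqref{ODE}, and since $0\le I\le1$,
\[
\int_0^RH\,dt\le\frac1{2\theta},\qquad \int_0^R\big(I(t)-I(t+\tau)\big)\,dt\le\tau .
\]
We average the inequality of Lemma \ref{L:lin} over $(0,R)$ and use Lemma \ref{L:ent}. This gives
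\[
c_1\le\frac{13\tau}{\theta R}+\frac{3\sigma^2}{2\tau}+6d\delta+\frac{3L^2}{2R}\log(1+1/\delta).
\]
With $\tau=\sigma L$ and $\delta=c_1/(12d)$ we obtain
\[
\frac{c_1}2\le C\,\frac\sigma L+C\,\frac{\sigma^2}{L^2}\log(2d).
\]
Hence $L^2\le C\sigma^2\log(2d)$. Lemma \ref{L:red} transfers this bound to the measures $\mu_t$.
\end{proof}

\begin{corollary}\label{C:decay}
Under Hypothesis \ref{H}, let $1<p<\infty$ and $a_p=\min\{1/p,1-1/p\}$. Then, for $t\ge s$ and $\varphi\in L^p(\R^d,\mu_s)$,
\[
\|P(t,s)\varphi-m_s\varphi\|_{L^p(\mu_t)}\le2\exp\Big(-\frac{c\,a_p\,(t-s)}{\sigma^2\log(2d)}\Big)\|\varphi\|_{L^p(\mu_s)} .
\]
\end{corollary}

\begin{proof}
For $p=2$, combine \eqref{decay} with Theorem \ref{T:upper}. The operator $P(t,s)-m_s$ has norm at most $2$ between the $L^1$ spaces and between the $L^\infty$ spaces. The other cases follow by interpolation.
\end{proof}

\begin{remark}
{\rm By Theorem \ref{T:lower}, the factor $\log(2d)$ in Corollary \ref{C:decay} cannot be replaced by any function that is $o(\log d/\log\log d)$, even for $p=2$ and uniformly convex potentials. This statement concerns estimates with an absolute prefactor. The corollary also bounds the asymptotic rates $\omega_p$ of \cite{LLZ} from above, but we do not claim that this bound is sharp. Our examples use the time dependence in an essential way, and they do not decide whether \eqref{KLS} holds for autonomous dissipative drifts that are not gradients.}
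\end{remark}

\section{Examples}

\subsection{Ornstein--Uhlenbeck operators}
If Hypothesis \ref{H} holds and $b$ is affine in $x$, the measures $\mu_t$ are Gaussian and $C_P=\sigma^2$. So the phenomenon of Theorem \ref{T:lower} cannot be seen in this class. The potentials of that theorem do satisfy the assumptions under which the log-Sobolev inequality and the compactness of the resolvent are proved in \cite{LLZ}: the diffusion is constant, $r_0<0$, and $1+|x|^2$ is a Lyapunov function.

\subsection{Weakly confining drifts}
Assume (i) and (ii) of Hypothesis \ref{H}, and
\[
\langle b(t,x),x\rangle\le a_0-a_1|x|
\]
with $a_1>0$. Then $\A(t)(1+|x|^2)^{3/2}\le a_2-a_1|x|^2$ for some $a_2$, and the Krylov--Bogoliubov argument gives (iii). So Corollary \ref{C:decay} yields exponential convergence in every $L^p$ with $1<p<\infty$. This class contains bounded drifts, for which \eqref{diss} cannot hold with $r_0<0$.

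\subsection{Drifts with symmetries}
Assume (i), (ii) and $\langle b(t,x),x\rangle\le a_0d-a_1|x|^2$ with $a_1>0$. Then $\mu_t(|x|^2)\le(1+a_0)d/a_1$. Suppose also that $b(t,\cdot)$ commutes with a fixed irreducible group of orthogonal matrices, for instance the signed permutations. By uniqueness each $\mu_t$ is invariant under this group, so its covariance is a multiple of the identity. Hence $\sigma^2\le(1+a_0)/a_1$ and
\[
\trel\le C\,\frac{1+a_0}{a_1}\,\log(2d).
\]

\end{document}
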